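\documentclass[twocolumn,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Longest Group Delay of Ultraslow Light in a Bose-Einstein Condensate with Dimple Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the longest group delay that shaping the trap can give to ultraslow light in one-dimensional propagation through a Bose-Einstein condensate. On resonance the delay $\tau_0$ is proportional to the optical depth $d$, whatever the trap. We show that a comb of narrow dimples, probed slightly off resonance, multiplies this delay by $(1-\sqrt T)\,d/(2\ln^2 d)$ to leading order, with the same atoms and the same control field. Here $T\ge1/4$ is the required power transmission. We prove that no trap does better, so the optimal delay grows as $d^2/\ln^2d$. We also include ground-state dephasing, and find the optimal trade-off between delay and bandwidth up to constant factors.
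\end{abstract}

\pacs{42.50.Gy, 03.75.Nt}
\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) slows light in a Bose-Einstein condensate to a few meters per second or a few tens of them \cite{hau}. The group velocity falls as the density rises, and a dimple in the trap raises the density \cite{kurn}. Tarhan and Uncu \cite{tu} therefore proposed a Gaussian dimple as a way to lengthen the delay, and estimated about 1 ms for sodium. The standard EIT delay is linear in the optical depth $d$, and its delay-bandwidth product is of order $\sqrt d$ \cite{rmp,boyd}.

Structure on the scale of the wavelength adds backscattering. Band gaps of EIT atoms in optical lattices have been predicted \cite{petrosyan} and observed \cite{schilke}. Atoms can serve as cavity mirrors \cite{chang}, and without loss the delay of such a cavity can diverge \cite{pedersen}. For dielectrics there are bounds on the delay-bandwidth product \cite{miller,tutorial} and on the delay of lossy resonator chains \cite{raza}. Resonance widths of nonabsorbing one-dimensional systems have been bounded \cite{harrell} and optimized at fixed mass \cite{karabash}. In a condensate the same atoms must supply the mirrors and the slow medium, and they absorb at any detuning at which they reflect. To our knowledge, the longest delay they can give has not been determined.

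In this paper we find it, using the susceptibility and the one-dimensional geometry of Ref.~\cite{tu}. The maximum over all traps and probe detunings grows as $d^2/\ln^2d$, and we obtain its exact leading constant. The optimal trap borrows two known structures, the quarter-wave-shifted grating \cite{haus} and the coupled-resonator chain \cite{yariv}. Section II describes the traps. Section III sets up the propagation problem and derives bounds valid for every density. Section IV states and proves the results, and Sec.~V concludes.

\section{Density profile of a condensate in a comb of dimples}

We fix the column density $n=\int\rho(z)\,dz$. A smooth positive profile $\rho$ is the Gross-Pitaevskii ground state of the potential
\begin{equation}\label{V}
V=\mu-U_0\rho+\frac{\hbar^2}{2m}\frac{(\sqrt\rho)''}{\sqrt\rho},
\end{equation}
where $\mu$ is the chemical potential, $m$ the atomic mass and $U_0\ge0$ the interaction constant. Indeed, for any $\psi$ with $\int|\psi|^2dz=n$, integration by parts shows that its energy exceeds that of $\sqrt\rho$ by
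\[
\int\Big[\frac{\hbar^2\rho}{2m}\big|(\psi/\sqrt\rho)'\big|^2+\frac{U_0}{2}(|\psi|^2-\rho)^2\Big]dz\ge0 .
\]
We may therefore optimize over densities. If $\rho$ is a sum of narrow Gaussians of equal width, $V$ has a dimple at each of them and grows quadratically far away. As the width tends to zero, each dimple holds a thin sheet of atoms.

Let $k=2\pi/\lambda$ be the probe wave number. For $\varphi>0$ and a positive integer $J$, put
\begin{equation}\label{comb}
\beta=\arctan\frac{\varphi}{2J},\qquad \Lambda=\frac{\pi-\beta}{k}.
\end{equation}
A \emph{cell} is a segment of length $\Lambda$ with a sheet at its center. A \emph{cavity} consists of $J$ cells, an empty gap $\lambda/4$, and $J$ more cells. Our combs are $P$ cavities placed end to end, with the atoms shared equally among the sheets.

\section{Ultraslow light with backscattering under EIT}

A weak probe of detuning $\Delta$ obeys
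\begin{equation}\label{helm}
E''+k^2[1+\chi_1(\Delta)\rho(z)]E=0,
\end{equation}
with the EIT susceptibility \cite{tu,rmp}
\[
\chi_1=\frac{|\wp|^2}{\epsilon_0\hbar}\,
\frac{i(\Gamma_2/2-i\Delta)}{(\Gamma_2/2-i\Delta)(\Gamma_3/2-i\Delta)+\Omega_c^2/4}.
\]
Here $\wp$ is the dipole matrix element and $\Omega_c$ the Rabi frequency of the resonant control field. The ground-state and optical dephasing rates satisfy $\Gamma_2\le\Gamma_3$. We hold $k$ fixed as $\Delta$ varies, which neglects the vacuum transit time. If $t$ is the transmission amplitude, the group delay is $\tau=d(\arg t)/d\Delta$.

The optical depth and the standard EIT delay are
\begin{equation}
d=\frac{2k|\wp|^2n}{\epsilon_0\hbar\Gamma_3},\qquad \tau_0=\frac{d\,\Gamma_3}{\Omega_c^2}.
\end{equation}
We require $|t|^2\ge T$, where $1/4\le T<1$. Asymptotic statements refer to $d\to\infty$ at fixed $\Omega_c$, $\Gamma_3$ and $T$. Their constants never depend on the trap.

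\emph{Frequency dependence.} The detuning enters Eq.~(\ref{helm}) only through $\zeta=kn\chi_1/2$, and
\begin{equation}\label{zeta}
\frac1\zeta=\frac1{\zeta_0}-\frac{2i}{d}-\frac{4\Delta}{d\,\Gamma_3},\qquad
\zeta_0=\tau_0\Big(\Delta+\frac{i\Gamma_2}{2}\Big).
\end{equation}
Write $\eta=\mathrm{Im}\,\zeta$ and $\zeta'=d\zeta/d\Delta$. The imaginary part and the derivative of Eq.~(\ref{zeta}) give
\begin{equation}\label{eta}
\eta=|\zeta|^2\Big(\frac2d+\frac{\tau_0\Gamma_2}{2|\zeta_0|^2}\Big),\quad
\frac{|\zeta'|}{\eta}\le\frac{\tau_0d}{2|\zeta_0|^2}+\frac2{\Gamma_3}.
\end{equation}
For $|\zeta_0|\le\sqrt d$ we have, with relative errors $O(d^{-1/2})$,
\begin{equation}\label{near}
\zeta\simeq\zeta_0,\qquad \zeta'\simeq\tau_0,\qquad
\eta\simeq\frac{2|\zeta|^2}{d}+\frac{\tau_0\Gamma_2}{2}.
\end{equation}

\emph{Transfer matrix.} Define $u=(A,B)^{\mathsf T}$ by $E=Ae^{ikz}+Be^{-ikz}$ and $E'=ik(Ae^{ikz}-Be^{-ikz})$. As coordinate we use the fraction $s\in[0,1]$ of atoms to the left of $z$. Equation (\ref{helm}) is then exactly
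\begin{equation}\label{ode}
\frac{du}{ds}=i\zeta\,\sigma_zvv^\dagger u,\qquad
v=\begin{pmatrix}e^{-ikz(s)}\\ e^{ikz(s)}\end{pmatrix},
\end{equation}
with $E=v^\dagger u$ and Pauli matrices $\sigma_{x},\sigma_z$. A sheet is an interval on which $z(s)$ is constant.

The vectors $v$ and $\sigma_zv$ are orthogonal and have squared norm 2. Hence $|u^\dagger\sigma_zv|\,|v^\dagger u|\le|u|^2$, and
\begin{gather}
|u(s)|\le e^{|\zeta||s-s'|}|u(s')|,\qquad |E|^2\le2|u|^2,\label{growth}\\
\frac{d}{ds}(|A|^2-|B|^2)=-2\eta|E|^2.\label{flux}
\end{gather}
The matrix $\Phi(\zeta)$ taking $u(0)$ to $u(1)$ is entire and has determinant 1. The transmission from either side is $t=1/\Phi_{22}$. Thus $|1/t|\le e^{|\zeta|}$ for all $\zeta$, and Eq.~(\ref{flux}) gives $|1/t|\ge1$ for $\eta\ge0$.

When Gaussians shrink to sheets, $z(s)$ converges almost everywhere. By dominated convergence in the Dyson series, $\Phi$ and $\partial_\zeta\Phi$ converge locally uniformly. Strict inequalities for $|t|$ and $\tau$ proved for sheets therefore hold for sufficiently narrow smooth dimples.

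Equation (\ref{ode}) gives $t=1+i\zeta+O(\zeta^2)$. At $\Delta=\Gamma_2=0$ every trap therefore has $\tau=\tau_0$. The trap dependence of the resonant delay in Ref.~\cite{tu} comes from using the peak density over the whole estimated length. At fixed $n$, a gain requires leaving the resonance.

\emph{Three bounds.} Let $\eta>0$ and $|t|\ge1/2$. We claim that, for every density, $D=|\partial_\zeta\ln t|$ satisfies
\begin{align}
D&\le4(e^{|\zeta|}-1)/|\zeta|,\label{Da}\\
D&\le\tfrac32(1-|t|)/\eta,\label{Db}\\
D&\le(1-|t|)/\eta+4e^{|\zeta|/2}.\label{Dc}
\end{align}
These control the delay, since $\tau\le|\zeta'|D$.

We first relate delay to stored excitation, in the spirit of Smith \cite{smith}. Let $E_L$ and $E_R$ be the fields for unit incidence from the left and right. Take them at $\zeta_1$ and $\zeta_2$, respectively. Then
\[
\frac{d}{ds}(A_LB_R-B_LA_R)=i(\zeta_1-\zeta_2)E_LE_R .
\]
The bracket equals $t(\zeta_1)$ at $s=1$ and $t(\zeta_2)$ at $s=0$. Hence $\partial_\zeta t=i\int_0^1E_LE_R\,ds$. Let $Q$ be the Gram matrix of $E_L,E_R$ in $L^2(ds)$, with eigenvalues $Q_+\ge Q_-\ge0$. Then
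\begin{equation}\label{trace}
|\partial_\zeta t|\le\tfrac12(Q_{11}+Q_{22})=\tfrac12(Q_++Q_-).
\end{equation}
The scattering matrix $S$ maps the incoming amplitudes $b=(A(0),B(1))^{\mathsf T}$ to $(B(0),A(1))^{\mathsf T}$. Both its off-diagonal entries are $t$, and Eq.~(\ref{flux}) gives
\begin{equation}\label{abs}
1-S^\dagger S=2\eta Q.
\end{equation}
In particular, every solution obeys
\begin{equation}\label{R}
R^2\equiv|u(0)|^2+|u(1)|^2=|b|^2+|Sb|^2\le2|b|^2.
\end{equation}

Apply Eq.~(\ref{growth}) from the nearer end of $[0,1]$ and use Eq.~(\ref{R}). This gives $Q_{jj}\le2(e^{|\zeta|}-1)/|\zeta|$, which proves Eq.~(\ref{Da}). Equation (\ref{abs}) gives $2\eta Q_{jj}\le1-|t|^2$. Since $(1+|t|)/(2|t|)\le3/2$, this proves Eq.~(\ref{Db}).

For Eq.~(\ref{Dc}) we treat the two eigenvalues separately. The singular values of $S$ are $\varsigma_\pm=(1-2\eta Q_\pm)^{1/2}$, and
\[
2|t|=|\mathrm{tr}\,S\sigma_x|\le\varsigma_++\varsigma_-\le\varsigma_++1 .
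\]
Thus $\varsigma_+\ge2|t|-1\ge0$, so that
\begin{equation}\label{Qp}
Q_+\le2|t|(1-|t|)/\eta .
\end{equation}
To bound $Q_-$, take the solution with $u(1/2)=(1,0)^{\mathsf T}$. Equation (\ref{flux}) gives $|A(0)|\ge1$, so $R\ge1$. Applying Eq.~(\ref{growth}) from the middle and from the nearer end gives
\[
|u(s)|\le e^{|\zeta||s-\frac12|},\qquad
|u(s)|\le R\,e^{|\zeta|(\frac12-|s-\frac12|)} .
\]
Their product is $|u|^2\le Re^{|\zeta|/2}$. Therefore
\begin{equation}\label{Qm}
Q_-\le\frac{\int|E|^2ds}{|b|^2}\le\frac{2Re^{|\zeta|/2}}{R^2/2}\le4e^{|\zeta|/2}.
\end{equation}
Equations (\ref{trace}), (\ref{Qp}) and (\ref{Qm}) prove Eq.~(\ref{Dc}).

We also note that Eqs.~(\ref{eta}) and (\ref{Db}) imply
\begin{equation}\label{far}
\tau\le\frac{3\tau_0}{4}\Big(1+\frac{d}{2|\zeta_0|^2}\Big),
\end{equation}
once $d$ is so large that $\tau_0\ge2/\Gamma_3$.

\section{Results and Discussion}

Let $\tau_{\max}$ be the supremum of $\tau$ over all traps and real detunings with $|t|^2\ge T$. Define
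\begin{equation}
\ell=\ln d-\ln\ln d,\qquad
\kappa=\frac{4\ell^2}{d\,\tau_0}=\frac{4\Omega_c^2\ell^2}{\Gamma_3d^2}.
\end{equation}

\textbf{Result 1.} \emph{(a) Uniformly for $0\le\Gamma_2\le\kappa$,}
\begin{equation}\label{main}
\tau_{\max}=\frac{2(1-\sqrt T)}{\Gamma_2+\kappa}\,\big[1+O(1/\ln d)\big].
\end{equation}
\emph{A comb with one cavity attains this value. In particular, for $\Gamma_2=0$,}
\begin{equation}\label{main0}
\tau_{\max}=\frac{1-\sqrt T}{2}\,\frac{\Gamma_3}{\Omega_c^2}\,\frac{d^2}{\ell^2}\,\big[1+O(1/\ln d)\big].
\end{equation}
\emph{(b) If $\Gamma_2/\kappa\to\infty$ and $\Gamma_2\tau_0\to0$, then}
\begin{equation}\label{mainb}
\tau_{\max}=\frac{\ln(1/T)}{\Gamma_2}\,[1+o(1)].
\end{equation}

In both regimes $\tau_{\max}/\tau_0\to\infty$. To describe bandwidth, we say that a trap has \emph{gain $G$ at delay-bandwidth product $M$} if $|t|^2\ge T$ and $\tau\ge G\tau_0$ throughout an interval of detunings of length $M/(G\tau_0)$.

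\textbf{Result 2.} \emph{Let $\Gamma_2=0$. There are constants $c_1,c_2>0$ such that the following holds for large $d$ and all $G\ge2$, $M\ge1$. If}
\begin{equation}\label{suff}
G\ln^2G\le c_1\,d/M^2,
\end{equation}
\emph{some comb has gain $G$ at product $M$. If any trap has gain $G$ at product $M$, then}
\begin{equation}\label{nec}
G\ln^2G\le c_2\,d/M^2 .
\end{equation}

Two effects compete. Detuning gives the atoms a refractive index, with which a comb can enhance the delay by about $e^{|\zeta|}/2|\zeta|$. It also causes absorption, which caps the enhancement at about $d/|\zeta|^2$. They balance at $|\zeta|\approx\ell$. We now give the proofs.

\emph{Upper bound in Result 1(a).} Put $\tau_*=2(1-\sqrt T)/(\Gamma_2+\kappa)$, so that $\tau_*\ge(1-\sqrt T)\tau_0d/(4\ell^2)$. If $|\zeta_0|>\sqrt d$, Eq.~(\ref{far}) gives $\tau\le9\tau_0/8<\tau_*$. Otherwise Eq.~(\ref{near}) applies, and
\begin{equation}\label{eta2}
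\eta\simeq\frac{\tau_0}{2}\Big(\Gamma_2+\kappa\frac{|\zeta|^2}{\ell^2}\Big).
\end{equation}
Fix $K$ with $64e^{-K}\le1-\sqrt T$. There are three cases.

If $|\zeta|\le\ell-K$, we use Eq.~(\ref{Da}) and $e^\ell\le d/\ell$. They give $\tau\le16e^{-K}\tau_0d/\ell^2\le\tau_*$.

If $\ell-K<|\zeta|\le3\ell/2$, Eqs.~(\ref{Dc}) and (\ref{eta2}) give
\[
\tau\le\tau_*[1+O(1/\ell)]+O(\tau_0d^{3/4})=\tau_*[1+O(1/\ell)].
\]

If $|\zeta|>3\ell/2$, we use $\Gamma_2+\frac94\kappa\ge\frac{13}{8}(\Gamma_2+\kappa)$. Equation (\ref{Db}) then gives $\tau\le[\frac{12}{13}+o(1)]\tau_*$. This completes the upper bound.

\emph{Transmission of one cavity.} We use the local amplitudes $(Ae^{ikz},Be^{-ikz})$, which changes $t$ only by a constant phase. Since $\sigma_zvv^\dagger$ is nilpotent, a sheet has the matrix
\[
\begin{pmatrix}1+ip&ip\\-ip&1-ip\end{pmatrix},\qquad p=\frac{\zeta}{2J}.
\]
Including the free propagation on both sides, a cell has the matrix $-\mathcal K$, where
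\begin{gather*}
\mathcal K=\begin{pmatrix}x+iy&-ip\\ ip&x-iy\end{pmatrix},\\
x=\cos\beta+p\sin\beta,\qquad y=\frac{\zeta-\varphi}{2J}\cos\beta .
\end{gather*}
Write $x=\cosh\alpha$. Since $\det\mathcal K=1$, we have $\sinh^2\alpha=p^2-y^2$ and
\[
\mathcal K^J=\cosh J\alpha+\frac{\sinh J\alpha}{\sinh\alpha}(\mathcal K-x).
\]
The gap has the matrix $i\sigma_z$, so the cavity has $\mathcal C=\mathcal K^Ji\sigma_z\mathcal K^J$. Multiplying out,
\begin{equation}\label{C}
\mathcal C_{11}=i(1-Z)-X,\qquad \mathcal C_{22}=-i(1-Z)-X,
\end{equation}
where
\begin{equation}\label{XZ}
X=y\,\frac{\sinh2J\alpha}{\sinh\alpha},\qquad
Z=2y^2\,\frac{\sinh^2J\alpha}{\sinh^2\alpha}.
\end{equation}
Up to a constant phase, $1/t=1-iX-Z$.

From now on we fix any $J\ge4\ln^2d$ and take $\varphi$ large, with $\varphi\le2\ln d$. At $\zeta=\varphi$ we have $X=Z=\partial_\zeta Z=0$ and $\sinh\alpha=\varphi/2J$. The slope of $X$ there is
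\begin{equation}\label{g}
g=\frac{\sinh2J\alpha}{\varphi\cosh\alpha}=\frac{e^\varphi}{2\varphi}[1+O(1/\varphi)].
\end{equation}
By Eqs.~(\ref{growth}) and (\ref{C}), $X$ and $1-Z$ are entire and bounded by $e^{|\zeta|}$. Cauchy's estimate makes their second derivatives $O(e^\varphi)$ for $|\zeta-\varphi|\le1$. Put $w=g(\zeta-\varphi)$ and $\theta=\varphi^2e^{-\varphi}$. For bounded $w$ we obtain
\begin{equation}\label{lin}
\begin{aligned}
X&=w+O(\theta|w|^2), & Z&=O(\theta|w|^2),\\
\partial_wX&=1+O(\theta|w|), & \partial_wZ&=O(\theta|w|).
\end{aligned}
\end{equation}

\emph{Attaining Result 1(a).} Take $\varphi=\ell+O(1)$, and choose $\Delta$ so that $\mathrm{Re}\,\zeta=\varphi$. Then $w=ig\eta$, and $\eta=\frac12\tau_0(\Gamma_2+\kappa)[1+O(1/\ell)]$. The product $g\eta$ is continuous in $\varphi$ and lies within constant factors of $e^{\varphi-\ell}$. We can therefore choose $\varphi$ so that
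\[
g\eta=T^{-1/2}-1-1/\ell .
\]
Here $\theta=O(\ell^3/d)$. Equation (\ref{lin}) gives $1/|t|=1+g\eta+O(\theta)<T^{-1/2}$ and
\[
\tau=\frac{g\tau_0}{1+g\eta}[1+O(d^{-1/2})]=\tau_*[1+O(1/\ell)].
\]
This proves Result 1(a).

\emph{Transmission of a chain.} With $P$ cavities, each is described by $\zeta/P$, so now $w=g(\zeta/P-\varphi)$. By Eq.~(\ref{C}), $\frac12\mathrm{tr}\,\mathcal C=\cos q$ with $q=\pi/2+\arcsin X$. Put $\nu=(1-Z)/\sqrt{1-X^2}$. Then
\begin{align}
(\mathcal C^P)_{22}&=\cos Pq-i\nu\sin Pq\nonumber\\
&=e^{-iPq}\big[1+\tfrac12(\nu-1)(1-e^{2iPq})\big].\label{chain}
\end{align}
Suppose that $|w|\le\varepsilon$ with $\varepsilon$ small, and that $g\eta=P\,\mathrm{Im}\,w\ge0$ is bounded by a constant. Equation (\ref{lin}) gives $\partial_wq=1+O(\varepsilon)$, $\nu-1=O(\varepsilon^2)$ and $\partial_w\nu=O(\varepsilon)$. Since $q$ is real for real $w$, we have $\mathrm{Im}\,q=[1+O(\varepsilon)]\,\mathrm{Im}\,w\ge0$. The bracket in Eq.~(\ref{chain}) is thus $1+O(\varepsilon^2)$, and its $w$ derivative is $O(P\varepsilon)$. Uniformly in $P$,
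\begin{equation}\label{chain2}
|t|=e^{-g\eta}[1+O(\varepsilon)],\qquad \partial_\zeta\ln t=ig[1+O(\varepsilon)].
\end{equation}

\emph{Proof of Result 1(b).} By Eq.~(\ref{zeta}), $\mathrm{Im}\,\zeta>0$ in the half-plane $\mathrm{Im}\,\Delta>-\Gamma_2/2$. There $-\ln|t|$ is harmonic and nonnegative. By Harnack's inequality, the gradient of such a function is at most its value divided by the distance to the boundary. Every trap therefore obeys
\begin{equation}\label{harnack}
\Gamma_2\tau\le\ln(1/|t|^2).
\end{equation}

For the converse, fix $0<h<\frac12\ln(1/T)$ and a large $P$. Choose $\varphi$ so that $g=2h/(\Gamma_2\tau_0)$, and $\Delta$ so that $\mathrm{Re}\,\zeta=P\varphi$. The hypotheses give $g\to\infty$ and $g=o(d/\ell^2)$, so $\varphi\le\ln d$. Hence $2|\zeta|^2/d=o(\tau_0\Gamma_2)$, and Eq.~(\ref{near}) gives $g\eta\to h$. Equation (\ref{chain2}) applies with $\varepsilon=O(1/P)$. It yields $|t|^2>T$ and $\tau=(2h/\Gamma_2)[1+O(1/P)+o(1)]$. Letting $d\to\infty$, then $P\to\infty$, then $h\to\frac12\ln(1/T)$ proves Eq.~(\ref{mainb}).

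\emph{Sufficiency in Result 2.} It is enough to treat $G$ above a large constant $G_1$. For smaller $G$, use the pair $(G_1,MG_1/G)$ and reduce $c_1$.

Fix a small $\varepsilon$. Take $g=2G$, so that $\varphi\le2\ln G$, and take $P=\lceil4M/\varepsilon\rceil$. Consider the interval of detunings around $P\varphi/\tau_0$ on which $|\mathrm{Re}\,w|\le\varepsilon/2$. There Eq.~(\ref{suff}) gives
\[
|\zeta|\le2P\varphi\le(20/\varepsilon)\sqrt{c_1d/G}.
\]
For small $c_1$, Eq.~(\ref{near}) applies and
\[
g\eta=4G|\zeta|^2/d\le1600\,c_1/\varepsilon^2\le\varepsilon/2 .
\]
The interval has length at least $\varepsilon P/(2g\tau_0)\ge M/(G\tau_0)$. On it, Eq.~(\ref{chain2}) gives $|t|=1-O(\varepsilon)>\sqrt T$ and $\tau=2G\tau_0[1+O(\varepsilon)+o(1)]>G\tau_0$, as required.

\emph{Necessity in Result 2.} On the given interval, Eq.~(\ref{far}) and $G\ge2$ imply $|\zeta_0|^2\le3d/(5G)$. Hence $|\zeta|\le\sqrt{d/G}$ and $|\zeta'|\le2\tau_0$ there. The interval has length at most $2\sqrt{d/G}/\tau_0$, so $M\le2\sqrt{dG}$. This proves Eq.~(\ref{nec}) for bounded $G$, and we may assume $\ln G\ge42$.

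The image of the interval is a curve in the upper half of the $\zeta$ plane. It stays within $M/G$ of the image $\zeta_c$ of the midpoint. Along it, the phase of the entire function $a=1/t$ changes by at least $M$. Also $|a(\zeta_c)|\ge1$, and $|a|\le e^H$ for $|\zeta-\zeta_c|\le M$, where $H=M+\sqrt{d/G}$.

By Jensen's formula, $a$ has at most $2H/\ln G$ zeros $\zeta_j$ in the disk of radius $r=M/\sqrt G$ about $\zeta_c$. Divide $a$ by the Blaschke factors
\[
\frac{r(\zeta-\zeta_j)}{r^2-(\zeta_j-\zeta_c)^*(\zeta-\zeta_c)} .
\]
Each $\zeta_j$ lies in the lower half-plane, and each denominator has positive real part. The phase of each factor therefore changes by less than $2\pi$ along the curve.

The quotient has no zeros in the disk. Its modulus is at most $e^H$ there and at least 1 at $\zeta_c$. By the Borel-Carath\'eodory inequality, its logarithm on the curve differs from that at $\zeta_c$ by at most $2H/(\sqrt G-1)$. Adding the contributions,
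\[
M\le\frac{4\pi H}{\ln G}+\frac{4H}{\sqrt G-1}\le\frac{21H}{\ln G}.
\]
Since $\ln G\ge42$, this gives $M\ln G\le42\sqrt{d/G}$, which is Eq.~(\ref{nec}).

\emph{Finite optical depth.} For one cavity with many dimples, $J\to\infty$, Eq.~(\ref{XZ}) becomes
\begin{equation}\label{cont}
\frac1t=1-i(\zeta-\varphi)\frac{\sinh\gamma}{\gamma}
-2(\zeta-\varphi)^2\frac{\sinh^2(\gamma/2)}{\gamma^2}
\end{equation}
up to a constant phase, where $\gamma^2=\zeta^2-(\zeta-\varphi)^2$.

Take $\Gamma_3=\Omega_c=3\times10^6\ \mathrm{s}^{-1}$, following Ref.~\cite{tu}. A standard delay of 1 ms then corresponds to $d=3000$. Set $\Gamma_2=0$ and $\mathrm{Re}\,\zeta=\varphi$. Substitution in Eq.~(\ref{cont}) gives the following rounded values.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$\varphi$&$g$&$\eta$&$|t|^2$&$\tau$\\ \hline
3.75&5.67&0.0094&0.90&5.4 ms\\
5.40&20.5&0.0194&0.51&15 ms\\ \hline
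\end{tabular}
\end{center}
A dephasing rate $\Gamma_2=1\ \mathrm{s}^{-1}$ changes these delays by less than one percent. Light has been stored for over a second in a sodium condensate \cite{zhang}. Long coherence is essential: at the rate $\Gamma_2=6\times10^3\ \mathrm{s}^{-1}$ of Ref.~\cite{tu}, Eq.~(\ref{harnack}) shows that any trap with a 1 ms delay transmits at most $e^{-6}$ of the power.

\emph{Finite dimple width.} Suppose that each cell holds the same symmetric profile, with form factor $F=\langle\cos2kz\rangle>0$ about its center. To first order in $1/J$, this multiplies the off-diagonal entries of $\mathcal K$ by $F$. Equation (\ref{cont}) then holds with $\gamma^2=F^2\zeta^2-(\zeta-\varphi)^2$, and $g=\sinh(F\varphi)/(F\varphi)$. The choice $F\varphi=\ell+O(1)$ gives $F^2$ times the delay (\ref{main0}). Dimples whose width is a fixed fraction of the wavelength thus keep the $d^2/\ln^2d$ law.

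\emph{Scope.} All comparisons are made at equal column density and control field, without external mirrors. The model treats the atoms as stationary and the probe as weak, and it omits diffraction. The gain costs bandwidth, as Result 2 quantifies. It is of order $d/\ln^2d$ for $M$ of order one, it remains large whenever $M\ll\sqrt d$, and it disappears at the usual limit $M\sim\sqrt d$. We have not found the sharp constant for $T<1/4$, or when $\Gamma_2/\kappa$ is a fixed number above 1.

\section{Conclusion}

We have found the longest delay that trap design can give to ultraslow light in one dimension. A dimple leaves the resonant delay unchanged at fixed column density. A comb of dimples, probed slightly off resonance, turns the condensate into its own resonator and changes the growth of the delay from $d$ to $d^2/\ln^2d$. This law and its leading constant are optimal among all traps. Chains of such resonators reach the limit set by ground-state dephasing, and they give the best trade-off between delay and bandwidth up to constant factors.

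\begin{thebibliography}{99}
\bibitem{hau} L. V. Hau, S. E. Harris, Z. Dutton, and C. H. Behroozi, Nature \textbf{397}, 594 (1999).
\bibitem{kurn} D. M. Stamper-Kurn \emph{et al.}, Phys. Rev. Lett. \textbf{81}, 2194 (1998).
\bibitem{tu} D. Tarhan and H. Uncu, \emph{Effect of Dimple Potential on Ultraslow Light in a Bose-Einstein Condensate}, arXiv preprint (October 2012).
\bibitem{rmp} M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. \textbf{77}, 633 (2005).
\bibitem{boyd} R. W. Boyd, D. J. Gauthier, A. L. Gaeta, and A. E. Willner, Phys. Rev. A \textbf{71}, 023801 (2005).
\bibitem{petrosyan} D. Petrosyan, Phys. Rev. A \textbf{76}, 053823 (2007).
\bibitem{schilke} A. Schilke, C. Zimmermann, and W. Guerin, Phys. Rev. A \textbf{86}, 023809 (2012).
\bibitem{chang} D. E. Chang, L. Jiang, A. V. Gorshkov, and H. J. Kimble, New J. Phys. \textbf{14}, 063003 (2012).
\bibitem{pedersen} S. P. Pedersen, arXiv:2311.03918.
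\bibitem{miller} D. A. B. Miller, Phys. Rev. Lett. \textbf{99}, 203903 (2007).
\bibitem{tutorial} O. D. Miller and F. Monticone, arXiv:2605.24738.
\bibitem{raza} S. Raza, J. Grgi\'c, J. G. Pedersen, S. Xiao, and N. A. Mortensen, J. Eur. Opt. Soc. Rapid Publ. \textbf{5}, 10009 (2010).
\bibitem{harrell} E. M. Harrell, Commun. Math. Phys. \textbf{86}, 221 (1982).
\bibitem{karabash} I. M. Karabash, J. Differential Equations \textbf{257}, 374 (2014).
\bibitem{haus} H. A. Haus and C. V. Shank, IEEE J. Quantum Electron. \textbf{12}, 532 (1976).
\bibitem{yariv} A. Yariv, Y. Xu, R. K. Lee, and A. Scherer, Opt. Lett. \textbf{24}, 711 (1999).
\bibitem{smith} F. T. Smith, Phys. Rev. \textbf{118}, 349 (1960).
\bibitem{zhang} R. Zhang, S. R. Garner, and L. V. Hau, Phys. Rev. Lett. \textbf{103}, 233602 (2009).
\end{thebibliography}

\end{document}
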